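# Spline de Rham Complexes on Trimmed and Overlapping Patches, with and without Stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the isogeometric de Rham complex remains stable after trimming, with no stabilization, provided that some coordinate direction is transversal at each point of the trimming boundary. In three dimensions the domain is also assumed subanalytic, as NURBS solids are. The trimmed spaces then admit commuting projections that are bounded independently of the mesh size and of the cuts, for every degree and smoothness. Consequently, with natural boundary conditions, the plain Galerkin method has the correct cohomology, is inf-sup stable for the Hodge Laplacian, and approximates Maxwell eigenvalues at the optimal rate without spurious modes. The geometric condition cannot be dropped, since a single reentrant corner that violates it can produce spurious eigenvalues. For arbitrary Lipschitz domains, including unions of overlapping patches, we give a stabilization near the cuts that restores the cohomology, the spectrum and the optimal rates.

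## 1. Introduction

Isogeometric analysis discretizes a differential equation with the splines that describe the geometry. Solids are designed by Boolean operations, so their boundaries and interfaces cut the mesh in arbitrary ways. For Poisson's equation the consequences are well understood [20]. Natural boundary conditions need no treatment, and Nitsche's method is made stable by modifying the fluxes on badly cut elements. This minimal stabilization was introduced for trimming by Buffa, Puppi and Vázquez [9], and extended to unions by Antolin, Buffa, Puppi and Wei [1].

Electromagnetism and mixed formulations need more than coercivity. A conforming space with full approximation power may still produce spurious eigenvalues [5]. What excludes them is a bounded projection that commutes with the exterior derivative [2]. Buffa, Rivas, Sangalli and Vázquez [10] constructed such projections for splines on an untrimmed patch. Their construction uses norms on whole elements. After trimming, a spline can be small on the domain and arbitrarily large on the hidden part of an element, and the construction gives no bound.

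The unfitted methods in the literature therefore change the discrete problem. Ghost penalties compatible with the differential structure were proposed for Darcy flow [14] and for the whole complex [11], and multigrid solvers for stabilized complexes were developed in [4]. Another option is to extend the divergence constraint to the hidden parts [16]. Non-matching interfaces are a further source of spurious modes, which has been addressed by mortar techniques [7, 8]. We know of no cut-independent stability theorem for the plain trimmed complex, nor of a proof of spectral correctness on general Lipschitz unions of overlapping patches.

This paper has three results, all for natural boundary conditions.

1. **Stability without stabilization** (Theorem 3.6). Under a condition on the domain alone, the trimmed spline complex admits commuting projections with
$$\|\pi_h v\|_{L^2(\Omega)}\le C\big(\|v\|_{L^2(\Omega)}+h\|dv\|_{L^2(\Omega)}\big),$$
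where $C$ is independent of the mesh and of the cuts. The condition holds for all immersed NURBS solids with a $C^1$ boundary, and it allows edges with dihedral angles strictly between $90^\circ$ and $270^\circ$.
2. **A counterexample** (Theorem 5.1). At a planar reentrant corner the condition is necessary, apart from the borderline case of an edge parallel to an axis.
3. **A stabilization for all Lipschitz geometries** (Theorems 3.9 and 4.1). One term near the cuts, which vanishes on exact discrete forms, gives a spurious-free method of optimal order on trimmed patches and on their unions.

The first proof starts from the observation that integration along a transversal coordinate line preserves splines and uses only visible values. The difficulty is to pass from one direction to another, which requires truncating a spline expansion in an unstable basis. We truncate only where two directions are transversal, and show that the unstable B-splines there form clusters of diameter $O(h)$. Bounding trimmed B-spline coefficients through the de Boor–Fix functionals is an idea of Mößner and Reif [18]. Gluing by successive local homotopies goes back to de Rham [21].

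Section 2 fixes the setting. Section 3 develops the theory on one trimmed patch, and Section 4 treats unions. Section 5 contains the counterexample, and Section 6 lists what remains open.

## 2. Parametrization, mesh and spline complex of a trimmed patch

Let $\hat\Omega=(0,1)^n$ with $n\in\{2,3\}$, and let the Lipschitz domain $\Omega\subset\hat\Omega$ be its visible part. The *trimming boundary* $\Gamma$ is the closure of $\partial\Omega\cap\hat\Omega$.

We denote by $H\Lambda^k$ the space of $k$-forms $v\in L^2(\Omega)$ with $dv\in L^2(\Omega)$. For $n=3$ these spaces are $H^1$, $H(\mathrm{curl})$, $H(\mathrm{div})$ and $L^2$. A bi-Lipschitz geometry map and bounded, symmetric, uniformly positive material tensors only replace the $L^2$ inner products by equivalent ones. We denote the latter by $(\cdot,\cdot)$ and work in the parametric domain. We write $\|\cdot\|_D$ for the $L^2(D)$ norm and set
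$$\|v\|_{h,D}^2:=\|v\|_D^2+h^2\|dv\|_D^2 ,$$
omitting $D$ when $D=\Omega$. Contraction with the $i$-th coordinate vector is denoted by $\iota_i$.

**Assumption 2.1.** Each direction carries an open knot vector of degree $p\ge1$. Interior knots have multiplicity at most $p$, and all nonempty knot spans have length in $[\gamma h,h]$, with $\gamma>0$ fixed.

Let $S_i^0$ be the resulting spline space in direction $i$, and $S_i^1$ the space of its derivatives. The space $\hat V^k$ consists of the forms $\sum_{|I|=k}v_I\,dx_I$ whose coefficient $v_I$ is a tensor-product spline with factor $S_i^1$ for $i\in I$ and $S_i^0$ for $i\notin I$. The *trimmed complex* is
$$V_h^k:=\hat V^k|_\Omega\subset H\Lambda^k,\qquad dV_h^k\subset V_h^{k+1}.$$
Multiplicity $p$ gives the Nédélec and Raviart–Thomas elements on boxes.

Constants in $\lesssim$, and the threshold in "small $h$", depend only on $\Omega$, $p$, $\gamma$ and the inner products. They never depend on the position of the knots. Throughout, $h$ is small.

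Let $B_\alpha=b_\alpha\,dx_I$ be the B-spline basis forms, $S_\alpha$ the open support boxes, and $c_\alpha(v)$ the coefficients of $v$. An index is *active* if $S_\alpha\cap\Omega\ne\emptyset$. By local linear independence, $c_\alpha(v)$ is determined by $v$ on any nonempty open subset of $S_\alpha$. Hence the active forms are a basis of $V_h^k$, and
$$c_\alpha(v)\ne0\quad\Longrightarrow\quad S_\alpha\cap\Omega\subset\operatorname{supp}v. \tag{2.1}$$

Let a univariate B-spline $b$ vanish to exact order $\nu\ge0$ at the left end $a$ of its support. Then
$$|b(x)|\lesssim\Big(\frac{x-a}h\Big)^{\nu},\qquad h|b'(x)|\lesssim\Big(\frac{x-a}h\Big)^{\max(\nu-1,0)} \tag{2.2}$$
on each span of the support. By the de Boor–Fix formula [6], the coefficient of $b$ in a spline $w$ is
$$\sum_{r=0}^{\nu}\beta_r\,w^{(r)}(a^+),\qquad|\beta_r|\lesssim h^r. \tag{2.3}$$
Derivatives of order above $\nu$ are absent because, for degree $q$, the dual polynomial has a zero of order $q-\nu$ at $a$. At any other point of the support the same formula holds with $r\le q$.

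**Definition 2.2.** Direction $i$ is *transversal* at $x\in\Gamma$ if $0<x_i<1$ and there are a neighborhood $U$ of $x$, a sign $\sigma$ and a Lipschitz function $G$ of the remaining variables $y'$ such that
$$\Omega\cap U=\{y\in\hat\Omega\cap U:\ \sigma y_i<G(y')\}.$$
The set $A_i$ of such points is relatively open in $\Gamma$, and $\sigma$ is locally constant on it.

**Assumption 2.3.** We have $\Gamma=A_1\cup\dots\cup A_n$. If $n=3$, the set $\Omega$ is also subanalytic in $\mathbb R^3$.

**Remark 2.4.** Solids bounded by finitely many NURBS surfaces are semialgebraic, hence subanalytic. Inside $\hat\Omega$, some direction is transversal at every $C^1$ point of $\Gamma$. On an edge between $C^1$ faces with outer normals $\mathbf n,\mathbf n'$, direction $i$ is transversal if $\mathbf n_i\mathbf n_i'>0$. Such an $i$ exists if $\mathbf n\cdot\mathbf n'>0$. It also exists at a right angle, unless one of the normals is parallel to an axis. Assumption 2.3 does not involve the mesh, and it is used only where stated.

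## 3. Isogeometric Differential Forms on a Trimmed Patch

### 3.1. Model problem and its discretization

For $1\le k\le n-1$, we seek $\lambda$ and $0\ne u\in H\Lambda^k$ such that
$$(du,dv)=\lambda(u,v)\qquad\forall\,v\in H\Lambda^k. \tag{3.1}$$
For $k=1$ this describes the magnetic field in a cavity with perfectly conducting walls.

Let $\mathfrak Z$ be the space of closed $k$-forms in $L^2$, and $P$ the $(\cdot,\cdot)$-orthogonal projection onto $\mathfrak Z^\perp$. By [19], the set
$$\mathcal C:=\{z\in H\Lambda^k\cap\mathfrak Z^\perp:\ \|dz\|\le1\}$$
is relatively compact in $L^2$. The nonzero eigenvalues, repeated by multiplicity, therefore form a sequence $0<\lambda_1\le\lambda_2\le\cdots$ tending to infinity.

The discrete problem is to find $\lambda_h$ and $0\ne u_h\in V_h^k$ such that
$$a_h(u_h,v):=(du_h,dv)+s_h(u_h,v)=\lambda_h(u_h,v)\qquad\forall\,v\in V_h^k. \tag{3.2}$$
The plain method has $s_h=0$, and a stabilized one is defined in Section 3.5. We denote the kernel of $a_h$ by $N_h$ and the nonzero eigenvalues by $\lambda_{1,h}\le\lambda_{2,h}\le\cdots$.

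**Definition 3.1.** The trimmed complex is *stable* if, for all small $h$ and all knots satisfying Assumption 2.1, there are linear projections $\pi_h$ of $H\Lambda^k$ onto $V_h^k$, $0\le k\le n$, with
$$d\pi_h=\pi_hd,\qquad\|\pi_hv\|\lesssim\|v\|+h\|dv\|.$$

### 3.2. A commuting quasi-interpolant

We first recall the projector of [10] on the untrimmed patch. Let $\Pi_l^0$ be a local, $L^2$-stable projector onto $S_l^0$, and put $\Pi_l^1w=(\Pi_l^0W)'$, where $W'=w$. Let $\Pi_{(l)}$ act in the variable $x_l$, by $\Pi_l^1$ on components that contain $dx_l$ and by $\Pi_l^0$ on the others. Then $\Pi=\Pi_{(n)}\cdots\Pi_{(1)}$ projects onto $\hat V^k$ and commutes with $d$. Moreover $\|w-\Pi w\|_{\hat\Omega}\lesssim h^s\|w\|_{H^s(\hat\Omega)}$ for $0\le s\le p$.

Set $\eta_lw=(1-\Pi_l^0)\int^{x_l}\iota_lw$. The constant of integration is irrelevant, so $\eta_l$ is local, and $d\eta_l+\eta_ld=1-\Pi_{(l)}$. With $\eta=\sum_l\eta_l\Pi_{(l-1)}\cdots\Pi_{(1)}$ we get
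$$1-\Pi=d\eta+\eta d,\qquad\eta=0\ \text{ on }\hat V^k,\qquad\|\Pi w\|_K+h^{-1}\|\eta w\|_K\lesssim\|w\|_{\tilde K}. \tag{3.3}$$
Here $K$ is any element, and $\tilde K\subset\hat\Omega$ is a box containing $K$ with diameter less than $C_1h$.

For $m>0$ we define the *layer spaces*
$$\mathcal L_m^k:=\{v\in V_h^k:\ v=0\text{ at all }x\in\Omega\text{ with }\operatorname{dist}(x,\Gamma)>mh\}.$$
They form a subcomplex. The next lemma combines the inward shift of [13] with an extrapolation of pullbacks, similar to the one in [15].

**Lemma 3.2.** On every Lipschitz domain $\Omega\subset\hat\Omega$ there are linear maps $R$ from $k$-forms in $L^2(\Omega)$ to $V_h^k$, and a constant $m_0$, such that:

- (R1) $dR=Rd$ on $H\Lambda^k$;
- (R2) $\|u-Ru\|\lesssim h^s\|u\|_{H^s(\Omega)}$ for $0\le s\le p$;
- (R3) $(1-R)V_h^k\subset\mathcal L_{m_0}^k$;
- (R4) if $dc=0$, then $c-Rc\in dH\Lambda^{k-1}$.

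*Proof.* There are a smooth compactly supported vector field $X$ and $c_0>0$ such that $x-tX(x)\in\Omega$ whenever $t>0$ is small and $\operatorname{dist}(x,\Omega)\le c_0t$; see [13, §2]. Let $0\le\chi\le1$ be smooth, equal to $1$ within distance $mh$ of $\Gamma$ and to $0$ beyond distance $2mh$, with $|\nabla\chi|\le2/(mh)$. Put $M=p+n$ and
$$\Phi_t(x)=x-t\,\frac{C_1h}{c_0}\,\chi(x)X(x),\qquad0\le t\le M.$$
Fix $m\ge C_1$ so large that $\Phi_t-\mathrm{id}$ has Lipschitz constant at most $1/2$ for small $h$.

Each $\Phi_t$ maps $\Omega$ into itself. Let $\Omega^+=\{x\in\hat\Omega:\operatorname{dist}(x,\Omega)<C_1h\}$. Since $\chi=1$ on $\Omega^+\setminus\Omega$, we have $\Phi_j(\Omega^+)\subset\Omega$ for $j\ge1$. We may thus define
$$\mathcal Su=\sum_{j=1}^M(-1)^{j-1}\binom Mj\Phi_j^*u\quad\text{on }\Omega^+,\qquad Ru=(\Pi\mathcal Su)|_\Omega .$$
Pullbacks commute with $d$, which gives (R1). Locality gives (R3) with $m_0=2m+C_1$.

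If the coefficients of a form $q$ are polynomials of total degree less than $p$, then $t\mapsto(\Phi_t^*q)(x)$ is a polynomial of degree less than $M$. Its $M$-th difference vanishes, so $\mathcal Sq=q$. Moreover, $\mathcal S$ is locally $L^2$-bounded and has range of dependence $O(h)$. Let $\tilde u$ be a Stein extension of $u$. The Bramble–Hilbert lemma on balls of radius $O(h)$, followed by interpolation in $s$, gives
$$\|\tilde u-\mathcal Su\|_{\Omega^+}\lesssim h^s\|u\|_{H^s(\Omega)}. \tag{3.4}$$
Then (R2) follows from $u-Ru=(1-\Pi)\tilde u+\Pi(\tilde u-\mathcal Su)$.

Finally, let $dc=0$. By the homotopy formula for $\Phi_t$, each $\Phi_j^*c-c$ is exact on $\Omega$. The weights in $\mathcal S$ sum to one, so $\mathcal Sc-c$ is exact. By (3.3), $\mathcal Sc-Rc=d\eta\mathcal Sc$ on $\Omega$. This proves (R4). ∎

The operator $R$ is not a projection. Its defect on $V_h^k$ lies in the layer, which contains all the small cuts. The next two subsections remove this defect.

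### 3.3. Good and bad B-splines

Fix a direction $i$ and a form degree. In this subsection we consider only active basis forms that do not contain $dx_i$.

**Definition 3.3.** Given $C_0>0$, an index $\alpha$ is *good* if
$$|c_\alpha(w)|\,\|B_\alpha\|_h\le C_0\|w\|_{h,S_\alpha\cap\Omega}\qquad\text{for all spline forms }w\text{ with }\iota_iw=0.$$
Otherwise it is *bad*. Two indices $\alpha,\beta$ are *linked* if $S_\alpha\cap S_\beta\cap\Omega\ne\emptyset$.

We use the preparation theorem for subanalytic functions [17], [12, Theorem 2.1], in the following form. Let $g(a,z)$, with $z\in\mathbb R$, have a bounded subanalytic graph. Its domain can be partitioned into finitely many sets whose fibers in $z$ are points or intervals, and on each of which
$$g(a,z)=A(a)\,|z-\theta(a)|^{\rho}\,u(a,z),\qquad\rho\in\mathbb Q,\quad\tfrac12\le u\le\tfrac32. \tag{3.5}$$

**Lemma 3.4.** Let Assumption 2.3 hold, and let $Z$ be a compact subset of $A_i\cap\bigcup_{j\ne i}A_j$. There are $C_0,C_2,r_0>0$ with the following property. If $\alpha_0,\dots,\alpha_J$ are bad, consecutive indices are linked, and $\operatorname{dist}(S_{\alpha_0},Z)<r_0$, then $\bigcup_jS_{\alpha_j}$ has diameter at most $C_2h$.

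*Proof.* By compactness it suffices to work near one point of $Z$. We take $n=3$; for $n=2$, omit the variable $z$. After permuting and reflecting coordinates, we may assume that $i=1$ and that $\Omega$ is given locally both by $y_1<G(y_2,z)$ and by $y_2<\tilde G(y_1,z)$. Let $\kappa\ge1$ bound both Lipschitz constants.

*Step 1: the shape of the visible supports.* Let $y_2<y_2'$. The point $(G(y_2',z),y_2',z)$ lies on $\Gamma$. By the second description, $(G(y_2',z),y_2,z)$ lies in $\Omega$, so $G(y_2',z)<G(y_2,z)$. Since also $y_2=\tilde G(G(y_2,z),z)$, we obtain
$$\kappa^{-1}(y_2'-y_2)\le G(y_2,z)-G(y_2',z)\le\kappa(y_2'-y_2).$$
Write $S_\alpha=\prod_l(a_l,a_l')$, and put
$$g(z)=G(a_2,z)-a_1,\qquad\epsilon=\sup_{(a_3,a_3')}g,\qquad t=\min(\epsilon,h).$$
For $y=(y_1,y_2,z)\in S_\alpha$ it follows that
$$(y_1-a_1)+\kappa(y_2-a_2)<g(z)\ \Longrightarrow\ y\in\Omega\ \Longrightarrow\ (y_1-a_1)+\kappa^{-1}(y_2-a_2)<g(z). \tag{3.6}$$
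In particular $\epsilon>0$, because $\alpha$ is active.

*Step 2: a criterion for good indices.* Suppose that, for some $\mu\in(0,1]$,
$$g\ge\mu t\ \text{ on an interval }J_\alpha\subset(a_3,a_3')\text{ that lies in one span and has }|J_\alpha|\ge\mu h. \tag{3.7}$$
We claim that $\alpha$ is good once $C_0$ is large enough, depending on $\mu$.

By (3.6), the box
$$\omega=(a_1,a_1+t')\times(a_2,a_2+t')\times J_\alpha,\qquad t'=\min\{\gamma h,\ \mu t/(2\kappa)\},$$
lies in $\Omega$ and in a single element. Let $B_\alpha=b_\alpha dx_I$, and let $\nu_1,\nu_2$ be the vanishing orders of the first two factors of $b_\alpha$ at $a_1,a_2$. We have $\nu_1\ge1$, because $1\notin I$ and $a_1$ is an interior knot.

Apply (2.3) in each variable at $(a_1^+,a_2^+,z)$ with $z\in J_\alpha$, and use inverse estimates on $\omega$. Terms with no $y_1$-derivative are bounded through $w_I$, and all other terms through $\partial_1w_I$. This gives
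$$|c_\alpha(w)|\lesssim|\omega|^{-1/2}(h/t)^{\nu_1+\nu_2-1}\big(\|w_I\|_\omega+h\|\partial_1w_I\|_\omega\big).$$
Since $\iota_1w=0$, the function $\partial_1w_I$ is a component of $dw$.

On $S_\alpha\cap\Omega$, (3.6) gives $y_l-a_l\lesssim t$ for $l=1,2$. Hence $|S_\alpha\cap\Omega|\lesssim|\omega|$, and (2.2) yields
$$\|B_\alpha\|_h\lesssim|\omega|^{1/2}(t/h)^{\nu_1+\nu_2-1}.$$
Multiplying the two estimates proves the claim. For $n=2$ condition (3.7) is not needed, so all indices near $Z$ are good and the proof is complete.

*Step 3: linked bad indices lie along one mesh line.* If $\epsilon\ge\gamma h/\kappa$, the Lipschitz continuity of $g$ gives (3.7) with $\mu=\gamma/(2\kappa^2)$. For $C_0$ large, a bad index therefore has $\epsilon<\gamma h/\kappa$. By (3.6), every $y\in S_\alpha\cap\Omega$ then satisfies $0<y_l-a_l<\gamma h$ for $l=1,2$. Thus $a_1$ and $a_2$ are the knots immediately below $y_1$ and $y_2$. Linked bad indices consequently share the pair $(a_1,a_2)$, and with it the function $g$.

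*Step 4: each line has few bad places.* Apply (3.5) to $G(a_2,z)-a_1$, with parameter $a=(a_1,a_2)$. For fixed $a$, let $Y$ consist of the endpoints of the fibers and the centers $\theta(a)$. Its cardinality is at most a constant $n_0$ independent of $a$.

Suppose that $(a_3,a_3')$ has distance at least $h$ from $Y$. Then it lies in one fiber, and $|z-\theta(a)|$ varies on it by a factor at most $p+2$. So $g\gtrsim\epsilon$ on the whole interval, and (3.7) holds with a fixed $\mu$. After enlarging $C_0$, every bad index has its interval $(a_3,a_3')$ in the $(p+2)h$-neighborhood of $Y$.

Along a chain, consecutive intervals overlap. Their union is therefore an interval of length at most $2n_0(p+2)h$, as long as the chain stays in the neighborhood under consideration. For small $h$ this same bound prevents it from leaving. ∎

### 3.4. Stability without stabilization

**Proposition 3.5.** Let Assumption 2.3 hold and fix $m>0$. There are linear maps $\mathcal K:\mathcal L_m^k\to V_h^{k-1}$, with $\mathcal K=0$ for $k=0$, such that
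$$d\mathcal Kv+\mathcal Kdv=v,\qquad\|\mathcal Kv\|_h\lesssim h\|v\|_h\qquad\forall\,v\in\mathcal L_m^k.$$
Here the constants may also depend on $m$.

*Proof.* Choose bounded open sets $O_1,\dots,O_n\subset\mathbb R^n$ that cover $\Gamma$ and satisfy $E_i:=\Gamma\cap\overline{O_i}\subset A_i$. A point of $Z_i:=\Gamma\cap\partial O_i$ lies in some $O_j$ with $j\ne i$. Hence Lemma 3.4 applies to $Z_i$, and it fixes the threshold $C_0$ for direction $i$.

*Step 1: integration in direction $i$.* By compactness there are $r>0$ and $\kappa\ge1$ such that, for every $x\in E_i$, Definition 2.2 holds in $B(x,8\kappa r)$ with Lipschitz constant $\kappa$, and $0<y_i<1$ on this ball. For $v\in\mathcal L_m^k$ and $y\in\Omega\cap B(x,r)$, set
$$K_iv(y)=\int_c^{y_i}\iota_iv,\qquad c=x_i-2\sigma\kappa r,$$
where the integral is taken along the coordinate line through $y$.

The segment of integration lies in $\Omega$. Its points farther than $2\kappa mh$ from $y$ have distance more than $mh$ from $\Gamma$, and $v$ vanishes there. So $K_iv$ does not depend on the choice of $x$, and it is defined on $\mathcal N=\{y\in\Omega:\operatorname{dist}(y,E_i)<r\}$. Its support lies within distance $2\kappa mh$ of $\operatorname{supp}v$.

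Antiderivatives of $S_i^1$ belong to $S_i^0$. On each $\Omega\cap B(x,r)$, the form $K_iv$ is therefore the restriction of a spline form without $dx_i$. In particular, $c_\alpha(K_iv)$ is well defined for active indices whose supports come within distance $r/2$ of $E_i$.

Since $v$ vanishes near the base of the segments, Cartan's formula gives $dK_iv+K_idv=v$ on $\mathcal N$. The Cauchy–Schwarz inequality gives $\|K_iv\|_{\mathcal N}\lesssim h\|v\|$. Together they yield
$$\|K_iv\|_{h,\mathcal N}\lesssim h\|v\|_h. \tag{3.8}$$

*Step 2: truncation.* Put $m'=(1+2\kappa)m$. Let $\mathcal I$ be the set of active indices of $(k-1)$-forms without $dx_i$ whose supports come within distance $m'h$ of $\Gamma$. By (2.1), only these can occur in $w:=K_iv$.

A *cluster* is a connected component, under the linking relation, of the set of bad indices in $\mathcal I$. Let $\mathcal J$ consist of the good indices in $\mathcal I$ whose supports meet $O_i$, and of every cluster in which some support meets $O_i$. This set does not depend on $v$.

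Suppose that such a cluster also has a support that misses $O_i$. Then one of its supports is within distance $O(h)$ of both $\partial O_i$ and $\Gamma$. For small $h$ that support is within distance $r_0$ of $Z_i$, so the cluster has diameter $O(h)$ by Lemma 3.4.

All supports in $\mathcal J$ thus lie within distance $O(h)$ of both $O_i$ and $\Gamma$. For small $h$ they lie within distance $r/4$ of $E_i$, and we may define
$$H_iv:=\sum_{\alpha\in\mathcal J}c_\alpha(w)B_\alpha\in V_h^{k-1}.$$

Let $K$ be an element that meets $\Omega$ and lies in one of these supports. The bad indices of $\mathcal I$ with $K\subset S_\alpha$ are pairwise linked, so either none or all of them belong to $\mathcal J$. In the first case, $H_iv$ is a sum of good terms $c_\alpha(w)B_\alpha$ on $K\cap\Omega$. In the second case, it is $w$ minus such a sum. In both cases Definition 3.3 gives
$$\|H_iv\|_{h,K\cap\Omega}\lesssim\sum_{\alpha:\,K\subset S_\alpha}\|w\|_{h,S_\alpha\cap\Omega}.$$
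Summing the squares and using (3.8), we obtain
$$\|H_iv\|_h\lesssim h\|v\|_h. \tag{3.9}$$
By (2.1), $\operatorname{supp}H_iv\subset\operatorname{supp}w$.

Now let $Q_i:=1-dH_i-H_id$. This operator maps $\mathcal L_m^k$ into $\mathcal L_{m'}^k$, commutes with $d$, and enlarges supports by $O(h)$. It is bounded in $\|\cdot\|_h$ by (3.9). Moreover,
$$Q_iv=0\quad\text{on }O_i\cap\Omega. \tag{3.10}$$
Indeed, at points of $O_i$ within distance $r/2$ of $E_i$, the operators $H_i$ and $K_i$ agree. The remaining points of $O_i$ have a fixed positive distance from $\Gamma$, and all terms vanish there.

*Step 3: composition.* Construct $Q_1,\dots,Q_n$ in turn, each on the layer produced by its predecessor. The form $Q_n\cdots Q_1v$ is supported within distance $O(h)$ of $\Gamma$. By (3.10), it vanishes on each $O_i$ except within distance $O(h)$ of $\partial O_i$. Since the open sets $O_i$ cover the compact set $\Gamma$, this form is zero for small $h$. Hence
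$$v=\sum_i(1-Q_i)Q_{i-1}\cdots Q_1v=d\mathcal Kv+\mathcal Kdv,\qquad\mathcal K:=\sum_iH_iQ_{i-1}\cdots Q_1 .$$
The bound follows from (3.9). ∎

**Theorem 3.6.** Under Assumptions 2.1 and 2.3, the trimmed complex is stable in the sense of Definition 3.1.

*Proof.* Take $m=m_0$ in Proposition 3.5, and put $\mathcal H=\mathcal K(1-R)$ on $V_h^k$. By (R1)–(R3),
$$1-R=d\mathcal H+\mathcal Hd\ \text{ on }V_h^k,\qquad\|\mathcal Hv\|_h\lesssim h\|v\|_h.$$
Let $\mathcal P_h$ be the $\|\cdot\|_h$-orthogonal projection of $H\Lambda^k$ onto $V_h^k$, for each $k$, and define
$$\pi_h:=R+d\mathcal H\mathcal P_h+\mathcal H\mathcal P_hd .$$
This operator is the identity on $V_h^k$. Both $d\pi_h$ and $\pi_hd$ equal $Rd+d\mathcal H\mathcal P_hd$. Finally,
$$\|d\mathcal H\mathcal P_hv\|\le h^{-1}\|\mathcal H\mathcal P_hv\|_h\lesssim\|v\|_h,\qquad\|\mathcal H\mathcal P_hdv\|\lesssim h\|dv\|_h=h\|dv\|.\qquad∎$$

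**Corollary 3.7.** Under the same assumptions the following statements hold.

1. For $0\le s\le p$, we have $\|u-\pi_hu\|\lesssim h^s(\|u\|_{H^s}+\|du\|)$ and $\|d(u-\pi_hu)\|\lesssim h^s\|du\|_{H^s}$.
2. The inclusion of $V_h^\bullet$ in $H\Lambda^\bullet$ induces an isomorphism in cohomology.
3. Every $w\in dV_h^k$ can be written as $w=dv$ with $v\in V_h^k$ and $\|v\|\lesssim\|w\|$.
4. The mixed Galerkin method for the Hodge Laplacian is uniformly inf-sup stable in every degree.

*Proof.* For 1, write $u-\pi_hu=(1-\pi_h)(u-Ru)$ and use (R1) and (R2). Then apply the resulting bound to $du$. For 2, injectivity follows by applying $\pi_h$ to a potential, and surjectivity is (R4). For 3, apply $\pi_h$ to a potential given by the continuous Poincaré inequality. Statement 4 holds for every subcomplex with a uniformly bounded commuting projection [2, Theorem 3.8]. ∎

### 3.5. Minimal stabilization on general Lipschitz domains

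We now drop Assumption 2.3. We keep the spaces and the mass form, and add to the stiffness the symmetric bilinear form defined by
$$s_h(v,v):=h^{-2}\min_{\phi\in\mathcal L_{m_0}^{k-1}}\|(1-R)^2v-d\phi\|^2,\qquad v\in V_h^k. \tag{3.11}$$
By (R3), this term acts only within distance $O(h)$ of $\Gamma$. It vanishes on $dV_h^{k-1}$, since for $v=d\psi$ we can take $\phi=(1-R)^2\psi$. Any fixed positive multiple of it works equally well.

**Lemma 3.8.** For $u\in H\Lambda^k$,
$$s_h(Ru,Ru)^{1/2}\lesssim\|u-Ru\|+\|du-Rdu\|.$$
If $c$ is closed, then $Rc\in N_h$.

*Proof.* Put $y=u-Ru$. On a Lipschitz domain there is a regular decomposition $y=z+d\psi$ with $\|z\|_{H^1}\lesssim\|y\|+\|dy\|$; see [15]. Then
$$(1-R)^2Ru=(1-R)Ry=R(1-R)z+d\big[(1-R)R\psi\big].$$
The bracket lies in $\mathcal L_{m_0}^{k-1}$ by (R3). The first term has norm $\lesssim h\|z\|_{H^1}$ by (R2), which proves the estimate. If $u=c$ is closed, (R4) allows the choice $z=0$. ∎

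### 3.6. Convergence of the spectrum

**Theorem 3.9 (a priori error estimate).** Let Assumption 2.1 hold, and consider either of the following cases:

- (a) $s_h=0$, and Assumption 2.3 holds;
- (b) $s_h$ is given by (3.11), and $\Omega\subset\hat\Omega$ is any Lipschitz domain.

Then $N_h/dV_h^{k-1}$ is isomorphic to the $k$-th de Rham cohomology of $\Omega$. For every $j$, we have $\lambda_{j,h}\to\lambda_j$ as $h\to0$, uniformly in the knots.

Suppose further that all eigenfunctions $u$ of $\lambda_j$ satisfy $u,du\in H^s(\Omega)$, with $0<s\le p$. Then, for $h\le h_j$,
$$|\lambda_j-\lambda_{j,h}|\le C_jh^{2s},$$
and the $L^2$ gap between the exact eigenspace and the span of the corresponding discrete eigenfunctions is at most $C_jh^s$. Neither $C_j$ nor $h_j$ depends on the knots.

*Proof.* In this proof, norms and orthogonality refer to $(\cdot,\cdot)$, and $|v|_a^2=a_h(v,v)$. We put $R'=2R-R^2$, so that $1-R'=(1-R)^2$.

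*Step 1: the kernel.* Case (a) is Corollary 3.7. In case (b), every cohomology class is represented in $N_h$, by (R4) and Lemma 3.8. Suppose that $v\in N_h$ is exact, say $v=d\psi$. Since $s_h(v,v)=0$, we have $v=R'v+d\phi=d(R'\psi+\phi)\in dV_h^{k-1}$.

*Step 2: discrete compactness.* We claim that
$$\operatorname{dist}\big((1-P)v,N_h\big)\le\varepsilon_h|v|_a\qquad\forall\,v\in V_h^k, \tag{3.12}$$
where $\varepsilon_h=C\big(h+\sup_{z\in\mathcal C}\|z-Rz\|\big)$. By (R2) and the compactness of $\mathcal C$, we have $\varepsilon_h\to0$ uniformly in the knots.

Write $v=z+c$ with $z=Pv$, so that $dz=dv$ and $dc=0$. In case (a), $\pi_hc\in N_h$ and
$$\|c-\pi_hc\|=\|(1-\pi_h)(z-Rz)\|\lesssim\|z-Rz\|+h\|dv\|.$$
In case (b), let $\phi$ be a minimizer in (3.11). Then $R'c+d\phi\in N_h$ by Lemma 3.8, and
$$c-R'c-d\phi=\big[(1-R)^2v-d\phi\big]-(1-R)^2z .$$
The right-hand side has norm $\lesssim h\,s_h(v,v)^{1/2}+\|z-Rz\|$. This proves (3.12).

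If $v\perp N_h$, then also $(1-P)v\perp N_h$, because $N_h\subset\mathfrak Z$. For such $v$, (3.12) and the continuous Poincaré inequality give
$$\|(1-P)v\|\le\varepsilon_h|v|_a,\qquad\|v\|\lesssim|v|_a. \tag{3.13}$$

*Step 3: solution operators.* For $f\in L^2$, define $Tf\in H\Lambda^k\cap\mathfrak Z^\perp$ and $T_hf\in V_h^k\cap N_h^\perp$ by
$$(dTf,dv)=(f,v),\qquad a_h(T_hf,v)=(f,v),$$
with test functions in the same respective spaces. Both operators are compact and self-adjoint on $L^2$. Their nonzero eigenvalues are $1/\lambda_j$ and $1/\lambda_{j,h}$.

If $f\in\mathfrak Z$, then $Tf=0$ and $|T_hf|_a^2=(f,(1-P)T_hf)$. By (3.13), $\|T_hf\|\lesssim\varepsilon_h\|f\|$.

If $f\in\mathfrak Z^\perp$, put $u=Tf$ and $u_h=T_hf$. Both equations now hold for all $v\in V_h^k$. Therefore $u_h$ minimizes $\|d(u-v)\|^2+s_h(v,v)$ over $V_h^k$, and the minimum equals $((T-T_h)f,f)$. Set
$$e_h(u)=\|u-Ru\|+\|du-Rdu\|.$$
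Comparing with $v=Ru$, and using Lemma 3.8 in case (b), we get
$$\|d(u-u_h)\|^2+|u_h-Ru|_a^2+((T-T_h)f,f)\lesssim e_h(u)^2. \tag{3.14}$$
In particular $\|P(u-u_h)\|\lesssim e_h(u)$. Since $(1-P)u_h\perp N_h$ and $(1-P)u=0$, (3.12) gives
$$\|(1-P)u_h\|\le\varepsilon_h|u_h-Ru|_a+\|Ru-u\|.$$
Altogether,
$$\|(T-T_h)f\|\lesssim e_h(Tf). \tag{3.15}$$

The operator $T$ is compact from $L^2$ into $H\Lambda^k$, because $\|dTf\|^2=(f,Tf)$. So $e_h(Tf)\to0$ uniformly for $\|f\|\le1$. We conclude that $\|T-T_h\|\to0$, and hence every eigenvalue converges.

*Step 4: rates.* Let $E$ be the eigenspace of $\lambda_j$. For self-adjoint compact operators converging in norm, [3, Theorems 7.1 and 7.3] bound the gap by $C\|(T-T_h)|_E\|$. They bound the eigenvalue error by
$$C\sup_{f\in E,\ \|f\|=1}|((T-T_h)f,f)|+C\|(T-T_h)|_E\|^2.$$
Now apply (3.14), (3.15) and (R2). ∎

## 4. The Union Operation

The proof of case (b) uses only a finite-dimensional subcomplex and an operator with properties (R1)–(R4). We now construct both for overlapping patches.

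Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain. Let $\Omega_0,\dots,\Omega_N$ be disjoint open subsets whose closures cover $\Omega$, for example the visible parts of stacked patches as in [1]. No regularity or thickness is required of them. In this section $\Gamma:=\bigcup_i\partial\Omega_i$.

We assume that $\Omega_i\subset F_i(\hat\Omega')$ for a fixed box $\hat\Omega'\Subset\hat\Omega$, where $F_i$ is a smooth diffeomorphism on the closure of $\hat\Omega$. In other words, each patch extends slightly beyond its visible part. Each patch has its own knots, which satisfy Assumption 2.1 with a common $h$. Constants may now depend on $N$, $\hat\Omega'$ and the maps $F_i$.

Let $\Pi_i$ and $\eta^i$ be the operators of (3.3), transported by $F_i$. Enlarge $C_1$ so that their range of dependence is less than $C_1h$. Let $0\le\chi_i\le1$ be smooth, equal to $1$ within distance $(N+1)C_1h$ of $\Omega_i$ and to $0$ beyond twice that distance, with $|\nabla\chi_i|\lesssim h^{-1}$. Define
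$$\Psi_iw:=w-d(\chi_i\eta^iw)-\chi_i\eta^idw=w-\chi_i(w-\Pi_iw)-d\chi_i\wedge\eta^iw .$$
Construct $\mathcal S$ as in Lemma 3.2, with its cutoff placed around $\partial\Omega$, so that $\mathcal Su$ is defined within distance $(N+2)C_1h$ of $\Omega$. Set
$$Ru:=(\Psi_N\cdots\Psi_0\,\mathcal Su)|_\Omega,\qquad V_h^k:=\text{the range of }R\text{ on }k\text{-forms in }L^2(\Omega).$$

**Theorem 4.1.** The spaces $V_h^k$ form a subcomplex of $H\Lambda^k$ with the following properties.

1. The dimension of $V_h^k$ is at most the number of basis forms of all patches whose supports come within distance $O(h)$ of the respective visible part.
2. Outside a strip of width $O(h)$ around $\Gamma$, the space $V_h^k$ coincides on each $\Omega_i$ with the spline space of patch $i$.
3. With the stabilization (3.11), all conclusions of Theorem 3.9 hold. The constants are independent of the knots and of the shapes of the visible parts.

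*Proof.* Each $\Psi_i$ is local, commutes with $d$, and is $L^2$-bounded by (3.3). This gives (R1).

Where $\chi_i=1$, we have $\Psi_i=\Pi_i$. So $\Psi_i\cdots\Psi_0\mathcal Su$ is a spline of patch $i$ within distance $(N+1)C_1h$ of $\Omega_i$. On $\Omega_i$, the remaining $N-i$ operators read only these values. Hence $Ru|_{\Omega_i}$ is determined by the coefficients of that spline, which proves statement 1. Since $R$ has finite rank and $H\Lambda^k$ is dense in $L^2$, we have $V_h^k=R(H\Lambda^k)$. By (R1), these spaces form a subcomplex.

At points of $\Omega_i$ farther than a suitable multiple of $h$ from $\Gamma$, we have $Ru=\Pi_iu$. Also $RB_\alpha=B_\alpha$ for each basis form of patch $i$ that is supported that deep in $\Omega_i$. This proves statement 2 and (R3).

Since $\eta^i$ vanishes on splines, $\eta^iw=\eta^i(w-\Pi_iw)$. Therefore $\|(1-\Psi_i)\tilde u\|\lesssim h^s\|u\|_{H^s}$ for a Stein extension $\tilde u$ of $u$. Together with (3.4) and a telescoping sum, this gives (R2).

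Finally, $\Psi_i$ changes a closed form by an exact one, so (R4) holds. Lemma 3.8 and the proof of Theorem 3.9(b) now apply without change. ∎

**Remark 4.2.** In case (a) of Theorem 3.9 nothing new has to be implemented. One deletes the inactive B-splines and integrates over the visible parts of the elements. The operators $R$, $\mathcal K$ and $\pi_h$ occur only in the analysis. In case (b) and for unions, the local operator $R$ must be assembled, and $\phi$ in (3.11) is an auxiliary unknown in the strip. All integrals are assumed exact. Stability does not imply well-conditioned matrices, and that question [20, 22] is not addressed here.

## 5. An Example with Spurious Modes

At a reentrant corner of a polygon, some direction is transversal exactly when the open exterior wedge contains a direction parallel to an axis. Otherwise the wedge lies in a closed quadrant. We show that stability fails as soon as it lies in an open one.

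**Theorem 5.1.** Let $n=2$ and $k=1$, and use splines of any degree $p\ge1$ with simple interior knots. Suppose that, near $x_0\in\hat\Omega$, the domain $\Omega$ is the complement of a closed wedge $W$ with apex $x_0$, and that $W\setminus\{x_0\}\subset x_0+(0,\infty)^2$. Then for every small $h$ there are knot vectors, depending on $t\in[0,ch]$ and satisfying Assumption 2.1 with $\gamma=1/2$, such that:

1. for $t=0$, some $v\in V_h^1$ is a gradient on $\Omega$ but does not belong to $dV_h^0$;
2. for $t>0$, the plain method has $0<\lambda_{1,h}\lesssim t/h^3$.

*Proof.* The set $W'=\{a:\ a+[0,ph]^2\subset W\}$ is a translate of $W$, and its apex $a^*$ satisfies $|a^*-x_0|\lesssim h$. Put $a^0=a^*-te_1$. We use the grid $a^0+h\mathbb Z^2$, adjusted near $\partial\hat\Omega$ so that all spans have length in $[h/2,h]$.

Near $x_0$, the basis 2-forms $B_a$ are indexed by grid points $a$ and have supports $a+(0,ph)^2$. Such a form is inactive exactly when $a\in W'$. Each basis 1-form corresponds to two adjacent grid points $a,a'$. Its support contains both squares, and its exterior derivative is $\pm h^{-1}(B_a-B_{a'})$. Hence the coefficient of $B_{a^0}$ in $dw$ is $h^{-1}\ell(w)$, where $\ell(w)$ is a signed sum of four coefficients of $w$.

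The four points $a^*\pm he_l$ lie outside $W'$, because $W$ contains no axis direction. By scaling, for small $c$ each of the four squares at $a^0\pm he_l$ contains a disc of radius $\gtrsim h$ that lies in $\Omega$ and in one element. So $\ell$ is well defined on $V_h^1$ and satisfies
$$|\ell(w)|\lesssim h^{-1}\|w\|,\qquad\ell=0\ \text{ on }dV_h^0 .$$

Fix $q\in\mathbb Z^2$ pointing into the interior of the wedge. For small $c$, the point $a^1=a^0+hq$ lies in $W'$. Summing basis 1-forms with suitable signs along a grid path from $a^0$ to $a^1$, we obtain a form $v$ with
$$dv=h^{-1}(B_{a^0}-B_{a^1}),\qquad\ell(v)=1 .$$

If $t=0$, both 2-forms are inactive, so $v$ is closed on $\Omega$. It is supported in a small sector around $x_0$. Its potential in that sector is constant near the outer arc, so it extends to $\Omega$. Thus $v$ is a gradient, while $\ell(v)=1$ shows that $v\notin dV_h^0$.

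If $t>0$, then $B_{a^0}$ is active, and the visible part of its support has area at most $pht$. Hence $\|dv\|^2\lesssim t/h$. Every closed $w\in V_h^1$ now has $\ell(w)=0$, so $\operatorname{dist}(v,N_h)\gtrsim h$. The Rayleigh quotient gives the bound on $\lambda_{1,h}$. ∎

For $t=h^4$ the first nonzero discrete eigenvalue tends to zero, although $\lambda_1>0$. For $t=0$ the discrete cohomology is wrong, and no change of inner products can repair that. The domain $\Omega\times(0,1)$ gives the same failures in three dimensions. Indeed, averaging the horizontal components over $x_3$ is a bounded map onto the planar complex that commutes with $d$ and fixes $v$.

## 6. Conclusion

Under a mesh-independent geometric condition, trimming preserves the stability of the spline de Rham complex, however small the cuts are. Without that condition the plain method can produce spurious modes. A stabilization near the cuts removes them on every Lipschitz domain and on unions of overlapping patches.

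Several questions remain open. We have not decided whether the plain method is stable at convex corners and edges that have no transversal direction, or on smooth three-dimensional domains that are not subanalytic. Essential boundary conditions are not covered. For unions, the discrete space is defined as the range of a local operator, and a well-conditioned basis for it has yet to be constructed.

## References

1. P. Antolin, A. Buffa, R. Puppi, X. Wei, *Overlapping multi-patch isogeometric method with minimal stabilization*, arXiv:1912.06400.
2. D. N. Arnold, R. S. Falk, R. Winther, *Finite element exterior calculus: from Hodge theory to numerical stability*, Bull. Amer. Math. Soc. 47 (2010).
3. I. Babuška, J. Osborn, *Eigenvalue problems*, in Handbook of Numerical Analysis II, North-Holland, 1991.
4. S. Badia, J. Manyer, *Geometric multigrid preconditioners for unfitted discretisations of the de Rham complex*, arXiv:2610.22865.
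5. D. Boffi, *Finite element approximation of eigenvalue problems*, Acta Numer. 19 (2010).
6. C. de Boor, G. J. Fix, *Spline approximation by quasiinterpolants*, J. Approx. Theory 8 (1973).
7. A. Buffa, J. Corno, C. de Falco, S. Schöps, R. Vázquez, *Isogeometric mortar coupling for electromagnetic problems*, SIAM J. Sci. Comput. 42 (2020).
8. A. Buffa, I. Perugia, T. Warburton, *The mortar-discontinuous Galerkin method for the 2D Maxwell eigenproblem*, J. Sci. Comput. 40 (2009).
9. A. Buffa, R. Puppi, R. Vázquez, *A minimal stabilization procedure for isogeometric methods on trimmed geometries*, SIAM J. Numer. Anal. 58 (2020).
10. A. Buffa, J. Rivas, G. Sangalli, R. Vázquez, *Isogeometric discrete differential forms in three dimensions*, SIAM J. Numer. Anal. 49 (2011).
11. D. A. Di Pietro, J. Droniou, E. Nilsson, *Ghost stabilisation for cut finite element exterior calculus*, preprint, 2025.
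12. L. van den Dries, P. Speissegger, *O-minimal preparation theorems*, in Model Theory and Applications, Quad. Mat. 11, 2002.
13. A. Ern, J.-L. Guermond, *Mollification in strongly Lipschitz domains with application to continuous and discrete de Rham complexes*, Comput. Methods Appl. Math. 16 (2016).
14. T. Frachon, P. Hansbo, E. Nilsson, S. Zahedi, *A divergence preserving cut finite element method for Darcy flow*, SIAM J. Sci. Comput. 46 (2024).
15. R. Hiptmair, J. Li, J. Zou, *Universal extension for Sobolev spaces of differential forms and applications*, J. Funct. Anal. 263 (2012).
16. C. Lehrenfeld, T. van Beeck, I. Voulis, *Analysis of divergence-preserving unfitted finite element methods for the mixed Poisson problem*, Math. Comp. 94 (2025).
17. J.-M. Lion, J.-P. Rolin, *Théorème de préparation pour les fonctions logarithmico-exponentielles*, Ann. Inst. Fourier 47 (1997).
18. B. Mößner, U. Reif, *Stability of tensor product B-splines on domains*, J. Approx. Theory 154 (2008).
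19. R. Picard, *An elementary proof for a compact imbedding result in generalized electromagnetic theory*, Math. Z. 187 (1984).
20. F. de Prenter, C. Verhoosel, H. van Brummelen, M. Larson, S. Badia, *Stability and conditioning of immersed finite element methods: analysis and remedies*, arXiv:2208.08538.
21. G. de Rham, *Differentiable Manifolds*, Springer, 1984.
22. Y. Voet, M. Möller, P. Antolin, C. Vuik, *Deflation-based preconditioning for immersed finite element methods and immersogeometric analysis*, arXiv:2604.12848.
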